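\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hmu}{\hat{\mu}}

\title{A short proof of consistency for density estimation
from an individual sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns a histogram estimate of Nobel, Morvai and Kulkarni,
which recovers the limiting density of an individual numerical sequence
in $L_1$ when bounds on the local variation of the density are given.
Their consistency theorem is proved here, for the same estimate and
under the same hypotheses, from two inequalities that come directly
from the definition of variation. No preliminary lemmas or compactness
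theorems are needed. A short proof is also given of their complementary
result, that no scheme is consistent when the bounds are unknown.
\end{abstract}

\section{Introduction}

The consistency of a density estimate is usually derived from a
probabilistic model of the data. The observations $X_1,X_2,\ldots$ are
taken to be a stationary process with marginal density $f$, and one shows
that an estimate $\hat f_n$ built from the first $n$ of them satisfies
$\int|\hat f_n-f|\,dx\to0$ almost surely. For independent observations
the theory can be found in the book of Devroye and Gy\"orfi \cite{DG}.

Under dependence there are results in both directions. Rosenblatt
\cite{Ros} analyzed kernel estimates for Markov sequences, and Gy\"orfi
\cite{Gyo} treated ergodic processes with suitable conditional densities.
On the other hand, Gy\"orfi and Lugosi \cite{GL} found that ergodicity
alone does not make the usual kernel estimate consistent, and Adams and
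Nobel \cite{AN} proved that every procedure fails on some ergodic process.

Nobel, Morvai and Kulkarni \cite{NMK} posed the problem for a single
sequence of numbers whose relative frequencies converge. They used the
finest dyadic histogram whose variation respects prescribed bounds, and
showed that it is consistent when the limiting density respects
corresponding bounds (Theorem \ref{thm1} below). Their proof first uses a
decomposition into monotone functions to show that averaging over cells at
most triples the variation. It then fixes an error threshold, singles out
the cells on which the threshold is exceeded, counts those cells, and
bounds the error on them uniformly. The remaining cells and the tails are
estimated separately. Morvai, Kulkarni and Nobel \cite{MKN} follow the
same plan for regression. We know of no other published proof.

The proof given here keeps the outline of \cite{NMK}: the selected
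partitions become fine, and the estimate is then compared with the density
on a fixed coarser partition. Each of these steps is reduced to one
averaging argument. The monotone decomposition, the threshold, the
classification and counting of cells, the uniform bound, and the estimate
of the empirical tail are all dispensed with.

The devices we use are classical, and each is justified where it occurs.
That cell averaging does not increase variation is familiar from numerical
methods for conservation laws (see LeVeque \cite{LeV}). The comparison of a
function with its mean on an interval is the simplest form of Poincar\'e's
inequality. Working with the positive part of the error is an idea of
Scheff\'e \cite{Sch}. The broader principle, that regularity turns weak
convergence into convergence of densities, appears in Boos \cite{Boos},
Sweeting \cite{Swe}, and Mynbaev and Martins-Filho \cite{MM}; S\"uli
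\cite{Sul} gives a quantitative form for functions of bounded variation.
None of these general results is invoked below.

We also shorten the proof of the negative result of \cite{NMK} (Theorem
\ref{thm2}). The use of Rademacher densities, and of successive blocks
chosen to mislead a given scheme, is taken from that paper. The change is
that all blocks are obtained by perturbing one uniformly distributed
sequence. This removes the need for the Glivenko--Cantelli theorem, for
growth conditions on the blocks, and for estimates of the frequencies
inside a block.

\section{The Deterministic Setting}

The definitions and results of this section are those of \cite{NMK}.
For a probability density $f$ on $\R$ and a real sequence
$\bx=(x_1,x_2,\ldots)$, write
\[
\mu_f(A)=\int_A f\,dx,\qquad
\hmu_n(A)=\frac1n\sum_{i=1}^n I\{x_i\in A\}.
\]
If $\hmu_n(A)\to\mu_f(A)$ for all intervals $A$, we call $f$ the
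{\em limiting density} of $\bx$ and write $\bx\in\Omega(f)$. Changing
finitely many terms of $\bx$ does not affect this property.

\begin{prop}\label{birk}
Almost every sample path of a stationary ergodic process with marginal
density $f$ belongs to $\Omega(f)$.
\end{prop}

Indeed, by Birkhoff's theorem the required convergence holds almost surely
for all intervals with rational or infinite endpoints. Since $\mu_f$ has no
atoms, approximation from inside and outside extends it to all intervals.

An {\em estimation scheme} is a sequence of Borel maps
$\phi_n:\R\times\R^n\to\R$. When $\bx$ is understood, $\phi_n$ stands for
the function $\phi_n(\,\cdot:x_1,\ldots,x_n)$. The scheme is
{\em $L_1$ consistent} for a family of sequences if
$\int|\phi_n-f|\,dx\to0$ for each sequence in the family, $f$ being its
limiting density.

The variation of a function $h$ on $A=[a,b)$ is
\[
V(h:A)=V(h:a,b)=
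\sup_{a\le t_0<\cdots<t_m<b}\ \sum_{r=1}^m|h(t_r)-h(t_{r-1})|.
\]
By the triangle inequality, $V(g-h:A)\le V(g:A)+V(h:A)$. By concatenating
lists of points, the variations of $h$ on disjoint subintervals of $A$ add
up to at most $V(h:A)$. Given a nondecreasing
$\alpha:\Z^+\to(0,\infty)$, denote by $\F(\alpha)$ the class of densities
with $V(f:-i,i)<\alpha(i)$ for every $i\ge1$, and put
$\Omega(\alpha)=\bigcup_{f\in\F(\alpha)}\Omega(f)$.

Let $\pi_k$ consist of the cells $A_{k,j}=[j2^{-k},(j+1)2^{-k})$,
$j\in\Z$. The histogram on $\pi_k$ is the probability density
\begin{equation}\label{hist}
\hh_{n,k}(x)=2^k\hmu_n(A_{k,j}),\qquad x\in A_{k,j}.
\end{equation}
Fix any positive integers $b_n\to\infty$, and set
\begin{gather}
k_n=\max\bigl\{1\le k\le b_n:\ V(\hh_{n,k}:-i,i)<4\alpha(i)
\ \text{ for } i=1,\ldots,k\bigr\},\label{kn}\\
\phi_n^*=\hh_{n,k_n}.\label{est}
\end{gather}
When the set in (\ref{kn}) is empty, take $k_n=0$ and $\phi_n^*\equiv0$.

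\begin{thm}\label{thm1}
For every nondecreasing $\alpha:\Z^+\to(0,\infty)$, the scheme
(\ref{hist})--(\ref{est}) is $L_1$ consistent for $\Omega(\alpha)$.
That is, $\int|\phi_n^*-f|\,dx\to0$ whenever $f\in\F(\alpha)$ and
$\bx\in\Omega(f)$.
\end{thm}

Together with Proposition \ref{birk}, this gives a stochastic statement.

\begin{cor}
If the data come from a stationary ergodic process with marginal density
$f\in\F(\alpha)$, then $\int|\phi_n^*-f|\,dx\to0$ almost surely.
\end{cor}

The scheme depends on $\alpha$. According to the next theorem, knowing
only that the variation is finite is not enough.

\begin{thm}\label{thm2}
Let $\F$ consist of the densities $f$ that vanish outside $[0,1]$ and
satisfy $V(f:0,1)<\infty$. No estimation scheme is $L_1$ consistent for
$\bigcup_{f\in\F}\Omega(f)$. Hence none is $L_1$ consistent for all
sequences that have a limiting density.
\end{thm}

Sections \ref{PT1} and \ref{PT2} contain the two proofs, which are
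independent of each other.

\section{Proof of Theorem \ref{thm1}}\label{PT1}

Let $f\in\F(\alpha)$ and $\bx\in\Omega(f)$.

We first show that $k_n\to\infty$. Fix $k,i\ge1$. As $n\to\infty$, the
height of $\hh_{n,k}$ on $A_{k,j}$ tends to
$2^k\mu_f(A_{k,j})=\int_0^1f\bigl((j+t)2^{-k}\bigr)\,dt$. The variation of
a histogram is the sum of the absolute differences of adjacent heights, so
\begin{equation}\label{one}
\begin{split}
\lim_{n\to\infty}V(\hh_{n,k}:-i,i)
&\le\int_0^1\sum_{j=-i2^k}^{i2^k-2}
\Bigl|f\Bigl(\frac{j+1+t}{2^k}\Bigr)-f\Bigl(\frac{j+t}{2^k}\Bigr)\Bigr|\,dt\\
&\le V(f:-i,i)<\alpha(i).
\end{split}
\end{equation}
The second inequality holds because, for each $t\in[0,1)$, the integrand
is one of the sums defining $V(f:-i,i)$. Thus each fixed $k$ meets the
finitely many conditions in (\ref{kn}) for all large $n$, and
$k_n\to\infty$.

Now fix integers $k\ge L\ge1$, take $n$ so large that $k_n\ge k$, and put
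$g=f-\phi_n^*$. By (\ref{kn}), $V(g:-L,L)<5\alpha(L)$. Since $\pi_{k_n}$
refines $\pi_k$, the mean of $g$ on a cell $A\in\pi_k$ is
$2^k(\mu_f(A)-\hmu_n(A))$. Averaging the inequality
$g(x)\le g(y)+V(g:A)$ over $y\in A$ therefore shows that
$g^+=\max(g,0)$ satisfies
\[
g^+(x)\le2^k|\mu_f(A)-\hmu_n(A)|+V(g:A),\qquad x\in A.
\]
Integrate this over the cells in $[-L,L)$, and use $g^+\le f$ elsewhere.
As $|g|=2g^+-g$ and $\int g\,dx=0$, we obtain
\begin{equation}\label{two}
\frac12\int|\phi_n^*-f|\,dx
\le\sum_{\substack{A\in\pi_k\\ A\subseteq[-L,L)}}|\mu_f(A)-\hmu_n(A)|
+\frac{5\alpha(L)}{2^k}+\int_{|x|\ge L}f\,dx.
\end{equation}
The sum has finitely many terms, each tending to zero with $n$.
Let $n\to\infty$, then $k\to\infty$, and then $L\to\infty$. $\Box$

\medskip

\noindent{\bf Remark:} By (\ref{one}), the theorem remains true if the
constant $4$ in (\ref{kn}) is replaced by any $c\ge1$. The constant $5$ in
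(\ref{two}) then becomes $c+1$.

\section{Proof of Theorem \ref{thm2}}\label{PT2}

Let $h_0$ be the uniform density on $[0,1)$. Using Proposition \ref{birk},
fix a sequence $(u_i)\in\Omega(h_0)$ with all terms in $[0,1)$. For
$k\ge1$ define $T_k$ on $[0,1)$ by
\[
T_k(u)=\tfrac12\bigl(u+j2^{-k}\bigr),\qquad u\in A_{k,j}.
\]
This map squeezes each cell onto its left half, so $|T_k(u)-u|\le2^{-k}$.
It carries the uniform distribution to the one whose density $h_k$ equals
$2$ on these left halves and $0$ elsewhere. Both $h_0$ and $h_k$ lie in
$\F$, and $\int|h_k-h_0|\,dx=1$. Because $T_k$ is increasing, the preimage
of an interval is an interval, and hence
$(T_k(u_i))_{i\ge1}\in\Omega(h_k)$.

Suppose that $\{\phi_n\}$ is consistent for $\bigcup_{f\in\F}\Omega(f)$.
We build $\bx$ in blocks, starting from $n_0=0$. Given
$x_1,\ldots,x_{n_{k-1}}$, continue the list with $T_k(u_i)$ for all
$i>n_{k-1}$. The resulting sequence lies in $\Omega(h_k)$, so along it
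$\int|\phi_{n_k}-h_k|\,dx<1/2$ for some $n_k>n_{k-1}$. Keep its first
$n_k$ terms as $x_1,\ldots,x_{n_k}$, and pass to $k+1$. Since $\phi_{n_k}$
depends only on the terms kept, the final sequence $\bx$ satisfies
\begin{equation}\label{far}
\int|\phi_{n_k}-h_0|\,dx>\frac12\qquad\text{for all }k\ge1.
\end{equation}

On the other hand, $|x_i-u_i|\le2^{-k}$ for $i>n_{k-1}$, so
$x_i-u_i\to0$. Such a perturbation is well known to preserve uniform
distribution (cf.\ Kuipers and Niederreiter \cite[Chapter 1]{KN}). To see
this, take an interval $A$ and $\epsilon>0$. For large $i$, the indicators
$I\{x_i\in A\}$ and $I\{u_i\in A\}$ can differ only if $u_i$ is within
$\epsilon$ of an endpoint of $A$, and such indices have limiting frequency
at most $4\epsilon$. As $\epsilon$ is arbitrary, $\bx\in\Omega(h_0)$.
Then (\ref{far}) contradicts the consistency of the scheme. $\Box$

{\small
\begin{thebibliography}{99}

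\bibitem{AN} T.~M. Adams and A.~B. Nobel.
On density estimation from ergodic processes.
{\em Ann. Probab.} 26 (1998), 794--804.

\bibitem{Boos} D.~D. Boos.
A converse to Scheff\'e's theorem.
{\em Ann. Statist.} 13 (1985), 423--427.

\bibitem{DG} L. Devroye and L. Gy\"orfi.
{\em Nonparametric Density Estimation: The $L_1$ View.}
Wiley, New York, 1985.

\bibitem{Gyo} L. Gy\"orfi.
Strong consistent density estimate from ergodic sample.
{\em J. Multivariate Anal.} 11 (1981), 81--84.

\bibitem{GL} L. Gy\"orfi and G. Lugosi.
Kernel density estimation from ergodic sample is not universally consistent.
{\em Comput. Statist. Data Anal.} 14 (1992), 437--442.

\bibitem{KN} L. Kuipers and H. Niederreiter.
{\em Uniform Distribution of Sequences.}
Wiley, New York, 1974.

\bibitem{LeV} R.~J. LeVeque.
{\em Numerical Methods for Conservation Laws}, 2nd ed.
Birkh\"auser, Basel, 1992.

\bibitem{MKN} G. Morvai, S.~R. Kulkarni and A.~B. Nobel.
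Regression estimation from an individual stable sequence.
{\em Statistics} 33 (1999), 99--118. arXiv:0710.2496.

\bibitem{MM} K. Mynbaev and C. Martins-Filho.
On the equivalence of weak and strong convergences of densities.
Preprint, July 2026.

\bibitem{NMK} A.~B. Nobel, G. Morvai and S.~R. Kulkarni.
Density estimation from an individual numerical sequence.
{\em IEEE Trans. Inform. Theory} 44 (1998), 537--541. arXiv:0710.2500.

\bibitem{Ros} M. Rosenblatt.
Density estimates and Markov sequences.
In {\em Nonparametric Techniques in Statistical Inference}
(M.~L. Puri, ed.). Cambridge University Press, 1970.

\bibitem{Sch} H. Scheff\'e.
A useful convergence theorem for probability distributions.
{\em Ann. Math. Statist.} 18 (1947), 434--438.

\bibitem{Sul} E. S\"uli.
A Gagliardo--Nirenberg inequality, with application to duality-based
a posteriori estimation in the $L^1$ norm.
{\em Kragujevac J. Math.} 30 (2007), 27--43.

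\bibitem{Swe} T.~J. Sweeting.
On a converse to Scheff\'e's theorem.
{\em Ann. Statist.} 14 (1986), 1252--1256.

\end{thebibliography}
}

\end{document}
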